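# Short proofs of proportional representation for mixed goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Peters, Aziz, Bei and Suksompong extended three committee voting rules to mixtures of divisible and indivisible goods and proved representation guarantees for them. We give short, self-contained proofs of these guarantees. For Generalized PAV, a pigeonhole step and one chain of inequalities replace their case analysis and integration around a circular cake. Their two tight bounds on average satisfaction follow from a single formula. We also answer the question about Generalized PAV that ends their paper.

## 1. The theorem

We use the model of Lu et al. [1]. The resource consists of a cake $[0,c]$ and $m$ indivisible goods, which we call *goods*. A *bundle* $X$ consists of finitely many cake intervals and some goods. Its size $s(X)$ is the length of its cake plus the number of its goods. Bundles that differ in finitely many cake points are identified.

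Each of $n$ agents approves a bundle $R_i$ and has utility $u_i(X)=s(R_i\cap X)$. An *allocation* is a bundle of size at most a given real number $\alpha\in(0,c+m]$.

For a nonempty group $S$ of agents, put $T_S=\bigcap_{i\in S}R_i$. The group is *$t$-cohesive* if $|S|\ge tn/\alpha$ and $s(T_S)\ge t$. It *claims* $t\ge0$ if, in addition, $T_S$ contains a bundle of size exactly $t$. Given an allocation $A$, write
$$U_S=\max_{i\in S}u_i(A),\qquad \bar u_S=\frac1{|S|}\sum_{i\in S}u_i(A).$$
The allocation satisfies

- **EJR-M** if $U_S\ge t$ whenever $S$ claims $t$;
- **EJR-1** if $U_S>t-1$ whenever $S$ is $t$-cohesive;
- **strong EJR-1** if, whenever $S$ is $t$-cohesive, either $U_S\ge t$, or $U_S>t-1$ and $A$ contains all the cake of $T_S$.

In these axioms, $t$ ranges over the positive reals. The three rules below are defined in Sections 3–5.

**Theorem** (Lu et al. [1]).

**(a)** Generalized PAV gives $\bar u_S>t-1$ to every $t$-cohesive group $S$. In particular, it satisfies EJR-1.

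**(b)** The Generalized Method of Equal Shares (MES) satisfies strong EJR-1 and runs in polynomial time.

**(c)** GreedyEJR-M satisfies EJR-M, which implies EJR-1. The other two rules do not satisfy EJR-M.

**(d)** If $t\ge1$ and $S$ is $t$-cohesive, then
$$\text{EJR-M implies }\ \bar u_S\ge\lfloor t\rfloor\Bigl(1-\frac{\lfloor t\rfloor+1}{2t}\Bigr),\qquad \text{EJR-1 implies }\ \bar u_S>\frac{(t-1)^2}{2t}.$$
Both bounds are tight for every $t\ge1$, the first even for outputs of GreedyEJR-M.

This collects Theorems 3.8, 3.13, 3.18 and 4.3–4.8 of the arXiv version of [1], which are all the theorems in its main text.

## 2. Previous proofs and what is new

The only previous proofs for mixed goods that I know are those in [1]. They build on three results about committees:

- PAV satisfies EJR [2] and gives average satisfaction above $t-1$ [3]. The proof adds a candidate and then deletes the least useful one. Short recent accounts appear in [4, 5].
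- MES satisfies EJR, by a budget argument [6].
- EJR implies average satisfaction at least $(t-1)/2$, by applying the axiom to subgroups [7].

We use these ideas, but assume no result from any of these papers. The simplifications are as follows.

**Part (a).** The proof in [1] begins with an estimate on harmonic numbers, obtained from truncated series. It adds a good to the allocation, leaving the addition of cake as a similar case, and tries to delete a good. If that fails, it shows that the selected cake has length at least 1, wraps this cake into a circle, and integrates the loss over all unit arcs. We show that choosing among $\lfloor\alpha\rfloor+1$ disjoint pieces is enough. This removes the circle, the integrals and both distinctions between goods and cake. The harmonic estimate is one application of concavity.

**Part (b).** One induction replaces two separate budget arguments.

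**Part (d).** One formula replaces two counting proofs and an auxiliary claim on arithmetic sequences. The extremal instance for GreedyEJR-M, which takes several pages and two cases in [1], becomes short when $\alpha$ is chosen last.

Part (c) was already easy. Its proof and example are essentially those of [1] and are included for completeness. Section 7 gives two consequences that go beyond [1].

## 3. Generalized PAV

Call a bundle of size 1 a *unit*. Taking the goods one at a time and cutting the cake from left to right shows that
$$\text{a bundle of size }x\text{ contains }\lfloor x\rfloor\text{ disjoint units.}\tag{1}$$

Generalized PAV selects an allocation maximizing
$$\Phi(A)=\sum_i H(u_i(A)),\qquad\text{where}\quad H(x)=\sum_{j\ge1}\Bigl(\frac1j-\frac1{j+x}\Bigr).$$
On $(-1,\infty)$ each term is strictly increasing and concave, hence so is $H$. For $u>0$, telescoping gives $H(u)-H(u-1)=1/u$. Concavity on $[u-1,u]$ then gives
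$$H(u)-H(u-y)\le y/u\qquad(0\le y\le1).\tag{2}$$

**Proof of (a).** Let $A$ maximize $\Phi$, and let $S$ be $t$-cohesive. We may assume $s(A)=\alpha$: otherwise, append cake that nobody approves to both the resource and $A$. This changes neither the utilities nor the maximum of $\Phi$.

If $s(T_S\setminus A)<1$, every member of $S$ has utility greater than $t-1$, and we are done. Otherwise, add a unit of $T_S\setminus A$ to $A$, obtaining a bundle $B$ of size $\alpha+1$. For $Y\subseteq B$, put
$$p(Y)=\sum_{i:\,u_i(B)>0}\frac{u_i(Y)}{u_i(B)}.$$
The function $p$ is nonnegative and additive, and $p(B)\le n$. By (1), $B$ contains $\lfloor\alpha\rfloor+1>\alpha$ disjoint units, so one of them, $Y$, has $p(Y)<n/\alpha$. Now
$$\frac{|S|}{\bar u_S+1}\le\sum_{i\in S}\frac1{u_i(A)+1}\le\Phi(B)-\Phi(A)\le\Phi(B)-\Phi(B\setminus Y)\le p(Y)<\frac n\alpha\le\frac{|S|}t.\tag{3}$$
The first step is the inequality of arithmetic and harmonic means. The second holds because each member of $S$ gains one unit and nobody loses. The third holds because $B\setminus Y$ is an allocation. The fourth is (2), summed over the agents.

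Hence $\bar u_S>t-1$. ∎

## 4. Generalized MES

Each agent starts with money $b_i=\alpha/n$. The cake is cut at the endpoints of the approved intervals, so that approvals are constant on each resulting interval. A good, or an initial segment of a remaining interval, of size $y>0$ is *affordable at price* $\rho$ if
$$\sum_{i\text{ approves it}}\min(b_i,\rho y)=y.$$
In each round the rule makes a purchase at the lowest possible price, taking the longest such segment if it buys from an interval. Each approver pays her term of the sum. The rule stops when nothing is affordable. The total money is $\alpha$, so the output $A$ is an allocation.

**Proof of (b).** If an interval has $h\ge1$ approvers with money left, its lowest price is $1/h$. The longest segment at that price exhausts either the interval or some approver's money. Thus every round exhausts a good, an interval or a budget, and the number of rounds is linear in the input size. The lowest price of a good is found by sorting the budgets. For rational inputs, each round multiplies the common denominator of the budgets and endpoints by at most $n$. So the rule stops in polynomial time.

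Suppose a $t$-cohesive group $S$ violates strong EJR-1. Then $U_S<t$, so $T_S\setminus A$ has positive size. If it contains cake, let $Z$ be a sufficiently short interval in it. Otherwise the violation gives $U_S\le t-1$, and we let $Z$ be a good in it. In either case,
$$0<s(Z)\le t-U_S.$$

Put $\lambda=\alpha/(nt)\ge1/|S|$, so that each agent starts with $\lambda t$. As long as all purchases have had price at most $\lambda$, each member of $S$ has spent at most $\lambda U_S$. She therefore still has at least
$$\lambda(t-U_S)\ge s(Z)/|S|.$$
So the good $Z$, or a remaining interval overlapping $Z$, has price at most $1/|S|\le\lambda$. The rule therefore makes another purchase at price at most $\lambda$. By induction it never stops, a contradiction. ∎

## 5. GreedyEJR-M

While agents remain, this rule picks a group $S$ of remaining agents with the largest claim $t\ge0$. It adds a bundle of size $t$ from $T_S$ to the output and removes $S$. A largest claim exists, because each group's claims form a nonempty finite union of compact intervals.

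**Proof of (c).** Each round adds size at most $\alpha/n$ per removed agent, so the output is an allocation. Suppose $S$ claims $t$, and consider the first round that removes a member of $S$. All of $S$ was still available, so the chosen claim is at least $t$, and that member receives utility at least $t$. This proves EJR-M.

By (1), a $t$-cohesive group $S$ claims $\lfloor t\rfloor$. Hence every EJR-M allocation satisfies
$$U_S\ge\lfloor t\rfloor>t-1,\tag{4}$$
and so satisfies EJR-1.

For the other two rules, take $n=\alpha=2$, two goods and a cake of length $0.9$. Agent $i$ approves the good $g_i$ and the cake. Each agent claims 1, so the only EJR-M allocation is $\{g_1,g_2\}$. Generalized MES buys the cake first. Generalized PAV prefers one good with the cake, since concavity gives $H(1.9)+H(0.9)\ge1.45+0.9>2H(1)$. ∎

## 6. Average satisfaction

**Proof of (d).** List the utilities in $S$ as $v_1\le\dots\le v_{|S|}$, and put $v(x)=v_{\lceil x|S|/t\rceil}$ for $0<x\le t$. Then
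$$\bar u_S=\frac1t\int_0^t v(x)\,dx.$$
The $\lceil x|S|/t\rceil$ poorest members of $S$ form an $x$-cohesive group whose largest utility is $v(x)$. So EJR-M gives $v(x)\ge\lfloor x\rfloor$, by (4). Likewise, EJR-1 gives $v(x)\ge(x-1)^+:=\max(x-1,0)$. The latter inequality is strict on the last step of $v$, where $v(x)=v(t)>t-1\ge0$. Both bounds follow, since
$$\frac1t\int_0^t\lfloor x\rfloor\,dx=\lfloor t\rfloor\Bigl(1-\frac{\lfloor t\rfloor+1}{2t}\Bigr),\qquad \frac1t\int_0^t(x-1)^+\,dx=\frac{(t-1)^2}{2t}.\tag{5}$$
For tightness, we give instances whose averages are Riemann sums for (5).

*Tightness for EJR-1.* Take $\alpha=t$, the cake $[0,2t]$, and $A=[t,2t]$. Agent $i\in\{1,\dots,n\}$ approves $[0,t+a_i]$, where $a_i=(it/n-1)^++1/n$. An $x$-cohesive group contains an agent $i\ge xn/t$, whose utility is $a_i>x-1$. Thus $A$ satisfies EJR-1. The set of all agents is $t$-cohesive, and its average utility tends to the second value in (5) as $n\to\infty$.

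*Tightness for GreedyEJR-M.* Put $k=\lfloor t\rfloor$, and take an integer $r\ge2$ large enough that $\lceil tr\rceil<(k+1)r$. There is no cake. The agents of $S=\{1,\dots,\lceil tr\rceil\}$ approve $\lceil t\rceil$ common goods. For $0\le j\le k$, let
$$S_j=\{i\in S:\lfloor i/r\rfloor=j\}.$$
For each $j$, add a set $D_j$ of $j$ new goods, approved by $S_j$ and by $jr$ new *helpers* who approve nothing else. Finally, set $\alpha=n/r$. Then $\alpha\le m$ and $S$ is $t$-cohesive.

For $j=k,k-1,\dots,0$ in turn, the rule may select $D_j$ and remove $S_j$ with its helpers. Indeed, this group claims $j$. No remaining group claims more, because claims are integers, each remaining helper approves at most $j$ goods, and fewer than $(j+1)r$ members of $S$ remain. Agent $i\in S$ ends with utility $\lfloor i/r\rfloor$, so $\bar u_S$ tends to the first value in (5) as $r\to\infty$. ∎

This completes the proof of the Theorem.

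## 7. Two further consequences

**Smaller groups.** The pigeonhole step in Section 3 actually gives $p(Y)\le n/(\lfloor\alpha\rfloor+1)$. Hence (a) holds for every group with
$$s(T_S)\ge t\qquad\text{and}\qquad |S|>\frac{tn}{\lfloor\alpha\rfloor+1}.$$
This extends to mixed goods the Droop-quota guarantee that Janson proved for PAV on committees [8] (see also [9]).

**The closing question of [1].** Let $z=t-\lfloor t\rfloor$ and
$$f(t)=t-1+\frac{z(1-z)}t.$$
Appendix B of [1] leaves open whether Generalized PAV guarantees $\bar u_S\ge f(t)$ for all $t\ge1$ and all $t$-cohesive groups. The answer is yes without cake, and no in general.

**Proposition.** Let $t\ge1$.

1. If there is no cake, Generalized PAV gives $\bar u_S>f(t)$ to every $t$-cohesive group.
2. For every $d>t-1$, there is an instance with a $t$-cohesive group $S$ such that every output of Generalized PAV has $\bar u_S=d$. Thus (a) is tight for every real $t\ge1$.

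*Proof.* (1) If $T_S\subseteq A$, then $\bar u_S\ge t>f(t)$. Otherwise $T_S\setminus A$ contains a good, and (3) shows that the average of $1/(u_i(A)+1)$ over $S$ is less than $1/t$. As in Appendix B of [1], we now use that utilities are integers. Put $k=\lfloor t\rfloor$. Every integer $u\ge0$ satisfies $(u-k)(u-k+1)\ge0$, which rearranges to
$$u\ge2k-\frac{k(k+1)}{u+1}.$$
Averaging over $S$ gives $\bar u_S>2k-k(k+1)/t=f(t)$.

(2) Since $t<d+1$, for a large integer $K$ there are positive integers $a,b$ with
$$\frac K{d+1}<\frac ba\le\frac{K+d-t}t.\tag{6}$$
Let $S$ consist of $a$ agents who approve $\lfloor d\rfloor+1$ goods and a cake of length $d-\lfloor d\rfloor$. Let $b$ other agents approve $K$ other goods, and set $\alpha=K+d$. The right inequality in (6) makes $S$ $t$-cohesive.

There are more than $\alpha$ goods, and the whole resource has size $\alpha+1$. So Generalized PAV omits exactly one good and selects everything else. Omitting a good of $S$ lowers the score by $a/(d+1)$, while omitting another good lowers it by $b/K$. The first loss is smaller by (6). Hence every member of $S$ has utility $d$. ∎

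## References

[1] X. Lu, J. Peters, H. Aziz, X. Bei and W. Suksompong. Approval-based voting with mixed goods. AAAI 2023; *Social Choice and Welfare*, 2024. arXiv:2211.12647.

[2] H. Aziz, M. Brill, V. Conitzer, E. Elkind, R. Freeman and T. Walsh. Justified representation in approval-based committee voting. *Social Choice and Welfare* 48, 2017.

[3] H. Aziz, E. Elkind, S. Huang, M. Lackner, L. Sánchez-Fernández and P. Skowron. On the complexity of extended and proportional justified representation. AAAI 2018.

[4] M. M. Casey. Two paths to Core+. arXiv:2612.06283, 2026.

[5] P. Skowron. Robust proportionality axioms for additive utilities. arXiv:2610.15516, 2026.

[6] D. Peters and P. Skowron. Proportionality and the limits of welfarism. EC 2020.

[7] L. Sánchez-Fernández, E. Elkind, M. Lackner, N. Fernández, J. A. Fisteus, P. Basanta Val and P. Skowron. Proportional justified representation. AAAI 2017.

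[8] S. Janson. Thresholds quantifying proportionality criteria for election methods. arXiv:1810.06377, 2018.

[9] M. M. Casey and E. Elkind. Justified representation: From Hare to Droop. arXiv:2508.00811, 2025.
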